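# Crystallographic pinning in every rational direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fronts of a bistable lattice equation stand still on an interval of parameters that depends on their direction. We prove that this interval jumps at a rational direction if and only if it is nontrivial there, with no genericity or nondegeneracy assumption. We then prove that it is nontrivial in every rational direction if the nonlinearity is entire or generic. In particular, for the cubic Nagumo equation on $\mathbb Z^2$, at every coupling strength, both pinning thresholds are discontinuous at every rational direction and continuous at every irrational one.

## 1. Introduction

### Setting

Consider
$$\dot u(x)=\Delta u(x)-f(u(x),a),\qquad \Delta u(x)=\sum_e J_e\,\big(u(x+e)-u(x)\big),\qquad x\in\mathbb Z^N,\ N\ge2. \tag{1}$$
The weights $J_e=J_{-e}\ge0$ have finite support, which generates $\mathbb Z^N$. We write $|J|=\sum_eJ_e$. The main example is the five-point Laplacian on $\mathbb Z^2$.

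As in [8], $f$ is a *normal family*. This means that $f\in C^2([-1,1]\times(-1,1))$ and, with $f'=\partial_uf$:

- $f(\cdot,a)$ vanishes at $-1,a,1$, is positive on $(-1,a)$ and is negative on $(a,1)$;
- $f'(\pm1,a)>0>f'(a,a)$, and $\partial_af>0$ for $|u|<1$.

The standard example is the cubic $\lambda(u^2-1)(u-a)$, $\lambda>0$.

A travelling wave $u=\varphi(x\cdot\nu-ct)$, with $\nu\in\mathbb R^N\setminus\{0\}$, solves
$$-c\varphi'=\Delta_\nu\varphi-f(\varphi,a),\qquad \varphi(\pm\infty)=\pm1, \tag{2}$$
where $\Delta_\nu\varphi(\xi)=\sum_eJ_e(\varphi(\xi+e\cdot\nu)-\varphi(\xi))$. We use the following theorem of Mallet-Paret ([10, Theorem 2.1]; see also [8, §1]).

> For each $(a,\nu)$ there is a unique $c=c(a,\nu)$ for which (2) has a nondecreasing solution. This speed is continuous and nondecreasing in $a$.

If $c\ne0$, the profile is $C^1$. If $c=0$, then (2) is a difference equation, and we take $\varphi$ right-continuous.

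The zero set of $c(\cdot,\nu)$ is the *pinning interval*. Its endpoints $a_-(\nu)\le a_+(\nu)$ depend only on the direction of $\nu$. It contains the unique $a_0$ with $\int_{-1}^1f(u,a_0)\,du=0$ (see §2).

Following [8], *crystallographic pinning* occurs in a direction $\nu_0\in S^{N-1}$ if
$$\limsup_{\nu\to\nu_0}a_+(\nu)<a_+(\nu_0)\qquad\text{or}\qquad\liminf_{\nu\to\nu_0}a_-(\nu)>a_-(\nu_0),$$
where $\nu$ ranges over $S^{N-1}\setminus\{\nu_0\}$. A direction is *rational* if it is that of a primitive vector $k\in\mathbb Z^N$. It is *totally irrational* if it is orthogonal to no nonzero integer vector. For $N=2$ every direction is of one of these two types.

### Previous results

The problem is to decide in which directions crystallographic pinning occurs. The best results I know are the following.

- Cahn, Mallet-Paret and Van Vleck [4] solved the discontinuous sawtooth model on $\mathbb Z^2$ explicitly. Its threshold is discontinuous exactly at the rational directions. Fang, Li, Lou and Wang [6] recently studied this piecewise linear model on the hexagonal lattice.
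- Mallet-Paret [11] proved crystallographic pinning in rational directions for $f$ close to the sawtooth.
- Hoffman and Mallet-Paret [8] proved it in the *horizontal and vertical* directions under their Condition B. This requires the stationary front at $a_+$ to be unique up to shifts and to be a nondegenerate fold. They showed that Condition B is generic. For the cubic they cite numerical evidence.

Some hypothesis is necessary, since special nonlinearities have no pinning along the axes [7, 9]. Related questions for Frenkel–Kontorova chains are studied in [2].

### New results

**Theorem A.** *Let $f$ be any normal family.*

1. *The functions $a_\pm$ are continuous at every totally irrational direction.*
2. *Let $k$ be primitive, with $a_+(k)>a_0$. There are $\delta,C>0$ such that, for $\eta\perp k$, $|\eta|\le\delta$ and $|a-a_+(k)|\le\delta$,*
$$C^{-1}\big(|\eta|+c(a,k)\big)\le c(a,k+\eta)\le C\big(|\eta|+c(a,k)\big). \tag{3}$$
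*In particular $a_+(k+\eta)\le a_+(k)-\delta$ for all such $\eta\neq0$.*
3. *If $a_+(k)=a_0$, then $a_+$ is continuous at $k$.*

*The symmetric statements hold for $a_-$. Hence crystallographic pinning occurs in a rational direction $k$ if and only if $a_-(k)<a_+(k)$.*

**Theorem B.** *The inequalities $a_-(k)<a_0<a_+(k)$ hold for all primitive $k$ in each of the following cases.*

1. *$f(\cdot,a_0)$ is the restriction of an entire function, for example a polynomial.*
2. *$f=\alpha(u)f_0(u,a)$, where $f_0$ is any fixed normal family and $\alpha$ lies in a suitable residual subset of $C^2_+=\{\alpha\in C^2[-1,1]:\alpha>0\}$.*

The notion of genericity in B(2) is that of [8]. Together the theorems settle the planar problem.

**Corollary.** *Let $N=2$. For the cubic with any $\lambda>0$, and for generic $f$, both $a_+$ and $a_-$ are discontinuous at every rational direction and continuous at every irrational direction.*

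By (3), just inside the edge of the pinning interval the speed grows exactly linearly with the tilt. For $N\ge3$ we do not treat directions that are neither rational nor totally irrational.

### Method

Anderson, Faye, Scheel and Stauffer [1] view unpinning in a nonlocal equation as the passage through a fold of a slow manifold. They vary $a$, and use kernels for which the profile equation is finite-dimensional. A similar picture arises here, with the *tilt* $\eta$ as the small parameter.

For $\eta=0$ the stationary equation is a finite-dimensional recurrence. For small $\eta\ne0$ the interface is a staircase with long terraces, along which the profile drifts on a slow manifold. At $a=a_+(k)$ the reduced force on this manifold has one sign: there is a fold, possibly of infinite order (§3). We show that no stationary step can approach it (§4). The steps therefore move, unless there is a continuum of stationary fronts (§5).

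The limit that isolates one step is taken from [8]. Their normal form calculation is replaced by a nonlinear version of the ground-state transformation in [3], followed by Moser's logarithmic estimate.

For entire $f$ we exclude the continuum in §6. When the recurrence is a planar map, as for the axes and diagonals of the square lattice, this is essentially Ushiki's theorem [12]. In other directions the invariant manifolds have higher dimension and a different argument is needed.

## 2. Comparison arguments

Replacing $f(u,a)$ by the normal family $-f(-u,-a)$ turns $a_\pm$ into $-a_\mp$. So we treat only $a_+$.

The integral $\int_{-1}^1 f(u,a)\,du$ is strictly increasing in $a$. Comparison with $f(\cdot,0)$ shows that it is positive near $a=1$ and negative near $a=-1$, so $a_0$ is well defined. If $c\neq0$, symmetry of $J$ gives $\int\varphi'\Delta_\nu\varphi=0$, and hence $c\int\varphi'^2=\int_{-1}^1f\,du$. Therefore
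$$c(a_0,\nu)=0,\qquad c(a,\nu)\ge0\ \text{ for }a\ge a_0,\qquad a_+(\nu)\ge a_0. \tag{4}$$

Extend $f$ to $\pm u\ge1$ by
$$f'(u,a)=f'(\pm1,a)\exp\big((u\mp1)f''(\pm1,a)/f'(\pm1,a)\big).$$
Then $f,f',f''$ are jointly continuous, and $f'>0$ for $|u|\ge1$. In particular $f'(\cdot,a)$ is bounded below. The usual comparison principle follows from Gronwall's inequality: a subsolution of (1) that is bounded above and starts below a travelling wave stays below it.

For $a<a'$ there is $m>0$ such that, for all small $\varepsilon>0$,
$$f(u-\varepsilon,a)\le f(u,a')-m\varepsilon\qquad(|u|\le1). \tag{5}$$
This follows from $f'>0$ near $u=\pm1$, and from $\partial_af>0$ elsewhere.

A *barrier* for $(a,\nu)$ is a bounded function $w:\mathbb Z^N\to\mathbb R$ such that
$$\inf\big(\Delta w-f(w,a)\big)>0,\qquad -1<\sup w<1,\qquad w\le-1\ \text{ on some half-space }\{x\cdot\nu\le R\}.$$

**Lemma 1.** *If $(a,\nu)$ has a barrier, then $a<a_+(\nu)$.*

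*Proof.* The function $w$ is still a barrier for some $a'>a$. Let $(c,\varphi)$ be the wave for $(a',\nu)$. For large $h$ we have $w(x)\le\varphi(x\cdot\nu+h)$, so $w(x)\le\varphi(x\cdot\nu+h-ct)$ for all $t\ge0$. Since $\sup w>-1$, this forces $c\le0$. ∎

**Lemma 2.** *For $\nu,\nu+\eta\ne0$ we have $|c(a,\nu+\eta)-c(a,\nu)|\le\Lambda|\eta|$, where*
$$\Lambda=\sum_eJ_e(\cosh|e|-1)+\max_u\big(-f'(u,a)\big).$$

*Proof.* Let $\eta\neq0$ and $a'>a$. Let $(c,\varphi)$ be the wave for $(a',\nu)$, and $(\tilde c,\tilde\varphi)$ the wave for $(a,\tilde\nu)$, where $\tilde\nu=\nu+\eta$. Take $\varepsilon<1$ as in (5). By (5) and the choice of $\Lambda$, for each $\tau\in\mathbb R$ the function
$$w_\tau(t,x)=\varphi(x\cdot\nu-ct+\tau)-\varepsilon-\exp\Big(\frac{\tau-x\cdot\eta}{|\eta|}+\Lambda t\Big)$$
is a subsolution at the parameter $a$.

If $\tau-x\cdot\eta\ge|\eta|$, then $w_\tau(0,x)<-1$. Otherwise $w_\tau(0,x)\le\varphi(x\cdot\tilde\nu+|\eta|)-\varepsilon$. So $w_\tau(0,x)\le\tilde\varphi(x\cdot\tilde\nu+h)$ for some $h$ independent of $\tau$. Apply the comparison principle and then set $\tau=x\cdot\eta-\Lambda|\eta|t$:
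$$\tilde\varphi(x\cdot\tilde\nu+h-\tilde ct)\ge\varphi\big(x\cdot\tilde\nu-(c+\Lambda|\eta|)t\big)-\varepsilon-1 .$$
Choose $x=x(t)$ so that the argument of $\varphi$ stays in a bounded interval on which $\varphi>(1+\varepsilon)/2$. The left side then stays away from $-1$, so $\tilde c\le c+\Lambda|\eta|$. Let $a'\downarrow a$, and then exchange $\nu$ and $\tilde\nu$. ∎

By Lemma 2, $a_+$ is upper semicontinuous. With (4), this proves **Theorem A(3)**.

**Proof of Theorem A(1).** We need lower semicontinuity at a totally irrational $\nu$. By (4) we may assume $a_+(\nu)>a_0$. Take $a_0<a<a'<a_+(\nu)$, and let $\varphi$ be the stationary profile for $(a',\nu)$.

Take a small $\varepsilon$ as in (5), and put $\Theta=\rho\lfloor(\varphi-\varepsilon)/\rho\rfloor$. For small $\rho>0$,
$$\Delta_\nu\Theta-f(\Theta,a)\ge m\varepsilon/2,\qquad \Theta(-\infty)<-1<\Theta(+\infty)<1 .$$
The function $\Theta$ is a right-continuous step function with finitely many jump points $\xi_l$. The value of $\Delta_\nu\Theta-f(\Theta,a)$ at $\xi$ depends only on which of the finitely many numbers
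$$\xi_l-e\cdot\nu,\qquad e\in\operatorname{supp}J\cup\{0\}, \tag{6}$$
are at most $\xi$.

Write $\xi_l=r_l+z_l\cdot\nu$ with $z_l\in\mathbb Z^N$, using the same $r_l$ for points that are congruent modulo $\mathbb Z^N\cdot\nu$. For $\nu'$ near $\nu$, define $\tilde\Theta$ by moving the jump at $\xi_l$ to $r_l+z_l\cdot\nu'$.

Strict inequalities among the numbers (6) persist under this change. Equalities persist too: $\xi_l-e\cdot\nu=\xi_{l'}-e'\cdot\nu$ implies $r_l=r_{l'}$, and then $z_l-e=z_{l'}-e'$ by total irrationality. Hence $\Delta_{\nu'}\tilde\Theta-f(\tilde\Theta,a)$ takes the same values as before. So $\tilde\Theta(x\cdot\nu')$ is a barrier, and $a_+(\nu')>a$. ∎

## 3. The slow manifold

From now on fix a primitive $k$, and let $\Gamma=k^\perp\cap\mathbb Z^N$. A $\Gamma$-periodic function has the form $q_{x\cdot k}$ for a sequence $q$. On sequences put
$$(Dq)_n=\sum_eJ_e(q_{n+e\cdot k}-q_n),\qquad E_a(q)=Dq-f(q,a),\qquad (Sq)_n=q_{n+1}.$$
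The steps $e\cdot k$ with $J_e>0$ generate $\mathbb Z$. We use three elementary facts.

**(P1)** *If $v\ge0$ and $Dv\le Mv$, then $v_n\le C^{|n-n'|}v_{n'}$, with $C=C(M,J,k)$. In particular $v>0$ or $v\equiv0$.* Indeed $J_ev_{n+e\cdot k}\le(M+|J|)v_n$. The same holds for $\Delta$ on $\mathbb Z^N$. It applies to the difference of two ordered bounded stationary solutions.

**(P2)** *Suppose $v_n\to0$ as $|n|\to\infty$, and $v_n\ge0$ for $|n|\le n_0$. If $(Dv)_n\le V_nv_n$ with $V_n>0$ for $|n|>n_0$, then $v\ge0$.* Indeed a negative minimum is impossible.

**(P3)** *If $q$ is bounded and nondecreasing and $Dq$ does not change sign, then $q$ is constant.* Indeed
$$\sum_{n\le l}(Dq)_n=\tfrac12\sum_eJ_e\sum_{l-|e\cdot k|<n\le l}(q_{n+|e\cdot k|}-q_n).$$
The right side tends to $0$ as $l\to\infty$, so $Dq=0$. The right side then vanishes for every $l$, so $q$ is constant.

A *front* is a real sequence with $q_n\to\pm1$ as $n\to\pm\infty$. It is *stationary* if $E_a(q)=0$. Parts (a) and (b) below extend [8, Lemmas 2.1 and 2.2].

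**Lemma 3.**

(a) *A nonconstant nondecreasing solution of $E_a(q)=0$ with values in $[-1,1]$ is a strictly increasing front.*

(b) *$a_+(k)<1$.*

(c) *If a front satisfies $E_a(q)\ge0$ and $E_a(q)\not\equiv0$, then $a<a_+(k)$.*

*Proof.* (a) The two limits of $q$ are distinct zeros of $f(\cdot,a)$. If one were $a$, then $Dq=f(q,a)$ would not change sign, contrary to (P3). Strictness follows from (P1) applied to $Sq-q$.

(b) Otherwise there are $a_j\uparrow1$ and nondecreasing stationary fronts $q^j$ for $a_j$, with $q^j_0\le0<q^j_1$. Let $q$ be a pointwise subsequential limit. Since $\min_{[-1,1]}f(\cdot,a_j)\ge\min_{[a_j,1]}f(\cdot,0)\to0$, we have $Dq\ge0$. By (P3), $q\equiv0$. But for large $j$, $(Dq^j)_0\ge f(q^j_0,\frac12)\to f(0,\frac12)>0$, a contradiction.

(c) Choose $r,m>0$ with $f'\ge m$ within distance $r$ of $\pm1$. Choose $n_0$ with $|q_n\mp1|<r/2$ for $\pm n>n_0$.

Raising $q$ slightly at a site where $E_a(q)>0$ keeps that inequality and increases $E_a(q)$ at the neighbouring sites. After finitely many arbitrarily small changes of this kind, $E_a(q)_n>0$ for all $|n|\le n_0$, and still $E_a(q)\ge0$. Then $\inf E_a(q-\varepsilon)>0$ for small $\varepsilon>0$.

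Also $q\le1$, because $E_a(q)$ would be negative at a maximum exceeding $1$. So $q_{x\cdot k}-\varepsilon$ is a barrier, and Lemma 1 applies. ∎

**In the rest of §3 and in §4, $a=a_+(k)$**, and we drop $a$ from the notation. Let $\delta_0$ be the unit sequence at $0$, and let $\ell^2_0=\{w\in\ell^2(\mathbb Z):w_0=0\}$.

**Lemma 4 (the fold).** *Let $p$ be a stationary front. The compression of $L=D-f'(p)$ to $\ell^2_0$ has spectrum in $(-\infty,0)$. There are $s_0,K>0$ and a $C^2$ curve $p^s\in p+\ell^2$, $|s|\le s_0$, with $p^0=p$ and $p^s_0=p_0-s$, such that*
$$E(p^s)=g(s)\delta_0,\qquad g(s)\le0,\qquad \psi^s:=-\partial_sp^s>0,\qquad|\partial_s\psi^s|\le K\psi^s .$$

*Proof.* **Spectrum.** The operator $L$ and its compression are self-adjoint. Their essential spectra lie in $(-\infty,0)$, because $D\le0$ and $f'(p_n)\to f'(\pm1)>0$. Replacing $w$ by $|w|$ does not decrease $\langle Lw,w\rangle$. So if the top of either spectrum is nonnegative, it is an eigenvalue with a nonnegative eigenvector.

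Suppose the compression has an eigenvalue $\mu\ge0$ with eigenvector $w\ge0$. Then $Lw=\mu w+(Dw)_0\delta_0$. Here $(Dw)_0\ge0$, and equality would give $w\equiv0$ by (P1). Hence $\langle L(w+t\delta_0),w+t\delta_0\rangle>0$ for small $t>0$.

So $L$ has an eigenvalue $\mu_1>0$ with an eigenvector $w^1\ge0$. Then $E(p+\varepsilon w^1)\ge\varepsilon(\mu_1-C\varepsilon)w^1$. For small $\varepsilon>0$ this contradicts Lemma 3(c).

**The curve.** By the implicit function theorem we can solve $E(p-s\delta_0+w)_n=0$, $n\ne0$, for small $w\in\ell^2_0$. This defines $p^s$ and $g$. Lemma 3(c) gives $g\le0$.

Shrink $s_0$ so that $L_s=D-f'(p^s)$ stays negative definite on $\ell^2_0$, and so that $f'(p^s_n)\ge m>0$ for $|n|>n_0$, with $m$ and $n_0$ independent of $s$.

**Positivity.** The sequence $\psi=\psi^s$ satisfies $\psi_0=1$ and $(L_s\psi)_n=0$ for $n\ne0$. Its negative part $\psi_-$ lies in $\ell^2_0$, and
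$$0=\langle L_s\psi,\psi_-\rangle\ge-\langle L_s\psi_-,\psi_-\rangle .$$
Thus $\psi\ge0$. A zero of $\psi$ at $n\ne0$ would spread to the neighbours of $n$, and eventually to $0$. So $\psi>0$.

**The relative bound.** For $|n|>n_0$ we have
$$L_s\partial_s\psi=-f''(p^s)\psi^2,\qquad L_s(\psi^2)\ge2\psi D\psi-f'(p^s)\psi^2=f'(p^s)\psi^2\ge m\psi^2 .$$
Let $A=m^{-1}\sup_{s,n}|f''(p^s_n)|$. Then $v=K\psi-A\psi^2\pm\partial_s\psi$ satisfies $L_sv\le0$ for $|n|>n_0$. For $K$ large, $v\ge0$ on $|n|\le n_0$, uniformly in $s$. By (P2), $v\ge0$ everywhere. ∎

## 4. There are no stationary steps at the threshold

**Proposition 5.** *Let $a=a_+(k)$, and let $\gamma_1,\dots,\gamma_{N-1}$ be a basis of $\Gamma$. Suppose $U:\mathbb Z^N\to[-1,1]$ solves $\Delta U=f(U)$ and satisfies*

(i) *$U(x)\le U(y)$ whenever $x\cdot k<y\cdot k$;*

(ii) *$U(x)\le U(x+\gamma)$ for $\gamma=\gamma_1$ and for $\gamma=\gamma_1\pm\gamma_i$, $i\ge2$.*

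*Then $U$ is $\Gamma$-periodic.*

*Proof.* The increasing limit $P(x)=\lim_{j\to\infty}U(x+j\gamma_1)$ is stationary and $\gamma_1$-periodic. By (ii) it is $\Gamma$-periodic, say $P(x)=p_{x\cdot k}$.

Suppose $U\not\equiv P$. Then $U<P$ everywhere, by (P1). For $y\cdot k<x\cdot k$, (i) gives $P(y)\le U(x)<P(x)$. So $p$ is a stationary front, by Lemma 3(a). Apply Lemma 4, and write $P^s(x)=p^s_{x\cdot k}$ and $\Psi^s(x)=\psi^s_{x\cdot k}$.

**Step 1: the slow coordinate is superharmonic.** Define $\sigma(x)\in(0,s_0]$ by
$$P^{\sigma(x)}(x)=\max\{U(x),P^{s_0}(x)\}.$$
Then $\sigma(j\gamma_1)\to0$ as $j\to\infty$, and $\sigma(x+\gamma)\le\sigma(x)$ for each $\gamma$ in (ii).

If $\sigma(x)<s_0$, then $U(x)=P^{\sigma(x)}(x)$. Subtract the equation for $P^{\sigma(x)}$ at $x$ from that for $U$, and use $g\le0$:
$$0\le\sum_yJ_{y-x}\big(U(y)-P^{\sigma(x)}(y)\big)\le\sum_yJ_{y-x}\big(P^{\sigma(y)}(y)-P^{\sigma(x)}(y)\big).$$
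That is,
$$\sum_yJ_{y-x}\int_{\sigma(x)}^{\sigma(y)}\Psi^t(y)\,dt\le0. \tag{7}$$
If $\sigma(x)=s_0$, then (7) holds term by term.

By Lemma 4, the positive function $\mu_x(t)=e^{-Kt}\Psi^t(x)$ is nonincreasing. So, whichever of $\sigma(x)$ and $\sigma(y)$ is larger,
$$\int_{\sigma(x)}^{\sigma(y)}\mu_x(t)\Psi^t(y)\,dt\le\mu_x(\sigma(x))\int_{\sigma(x)}^{\sigma(y)}\Psi^t(y)\,dt .$$
Let $\beta_{xy}$ be $J_{y-x}$ times the mean of $e^{-Kt}\Psi^t(x)\Psi^t(y)$ over $t$ between $\sigma(x)$ and $\sigma(y)$. If these coincide, the mean is the value at that point. Then $\beta_{xy}=\beta_{yx}$, and (7) yields
$$\sum_y\beta_{xy}\big(\sigma(y)-\sigma(x)\big)\le0\qquad\text{for all }x. \tag{8}$$
By Lemma 4 again, $\beta_{xy}$ lies between two positive constant multiples of $J_{y-x}\Psi^0(x)\Psi^0(y)$.

**Step 2: a logarithmic estimate.** For $R\ge1$, let $\chi$ be a $1/R$-Lipschitz function equal to $1$ on $|x|\le R$ and to $0$ on $|x|\ge2R$. Multiply (8) by $\chi(x)^2/\sigma(x)$, sum over $x$ and symmetrize. This gives
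$$\sum_{x,y}\beta_{xy}\left(\chi(x)\sqrt{\frac{\sigma(y)}{\sigma(x)}}-\chi(y)\sqrt{\frac{\sigma(x)}{\sigma(y)}}\right)^2\le\sum_{x,y}\beta_{xy}\big(\chi(x)-\chi(y)\big)^2 .$$
Each level set of $x\cdot k$ has $O(R^{N-1})$ points in a ball of radius $O(R)$, and $\psi^0\in\ell^2$. So the right side is at most $CR^{N-3}$. Put $W=\log\sigma$. Since $(e^{t/2}-e^{-t/2})^2\ge t^2$,
$$\sum_{|x|,|y|\le R}\beta_{xy}\big(W(x)-W(y)\big)^2\le CR^{N-3}.$$
Fix a path from $0$ to $\gamma_1$ with steps in $\operatorname{supp}J$. Its $\Gamma$-translates use each edge a bounded number of times, and $\beta$ has a positive lower bound on those edges. Hence, for all $R\ge1$,
$$\sum_{z\in\Gamma,\ |z|\le R}\big(W(z+\gamma_1)-W(z)\big)^2\le CR^{N-3}. \tag{9}$$

**Step 3: contradiction.** For an integer $M\ge1$, consider the $M^{N-2}$ points $z=\sum_{i\ge2}n_i\gamma_i$ with $1\le n_i\le M$. For $N=2$ this is the single point $z=0$. Monotonicity of $\sigma$ gives
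$$W(z-NM\gamma_1)\ge W(0)\ge W(M\gamma_1)\ge W(z+NM\gamma_1).$$
Apply Cauchy–Schwarz on each of the disjoint segments $\{z+j\gamma_1:|j|\le NM\}$, and use (9):
$$M^{N-2}\,\frac{\big(W(0)-W(M\gamma_1)\big)^2}{2NM}\le CM^{N-3}.$$
So $W(M\gamma_1)$ is bounded. This contradicts $\sigma(M\gamma_1)\to0$. ∎

## 5. Proof of Theorem A(2)

**Proposition 6.** *Suppose that $a_0\le a_j\to a_+(k)$, that $0\ne\eta_j\perp k$ and $\eta_j\to0$, and that $c_j=c(a_j,k+\eta_j)=o(|\eta_j|)$. Then $a_+(k)=a_0$. Moreover, at this parameter there is a stationary front $p$ that is a limit in $p+\ell^2$ of other stationary fronts, all with values in $[-1,1]$.*

*Proof.* Write $a=a_+(k)$. Fix a basis of $\Gamma$; it spans $k^\perp$. After passing to a subsequence, relabelling and changing a sign, we have
$$\gamma_1\cdot\eta_j\ge|\gamma_i\cdot\eta_j|\ \text{ for all }i,\qquad\text{and hence}\qquad c_j=o(\gamma_1\cdot\eta_j).$$

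**An ordered family of fronts.** Let $\varphi_j$ be the wave profiles. Let $B$ be a countable dense subset of $(-1,1)\setminus\{a\}$. For $b\in B$ choose $h^b_j$ with $\varphi_j\le b$ to its left and $\varphi_j\ge b$ to its right. The solutions
$$u^b_j(t,x)=\varphi_j\big(x\cdot(k+\eta_j)-c_jt+h^b_j\big)$$
are uniformly Lipschitz in $t$, by (1). Along a diagonal subsequence they converge, for every $b\in B$, to solutions $u^b$ of (1) at the parameter $a$.

At each time, $u^b$ satisfies (i) and (ii) of Proposition 5. Since $c_j=o(\gamma_1\cdot\eta_j)$, it also satisfies
$$u^b(t,-\gamma_1)\le b\le u^b(t,\gamma_1).$$
By (4), $u^b$ is nonincreasing in $t$. Its limit as $t\to\infty$ is stationary and has the same properties. By Proposition 5, this limit equals $q^b_{x\cdot k}$ for a nondecreasing sequence $q^b$, and $q^b_0=b$. Since $f(b,a)\ne0$, the sequence is not constant. By Lemma 3(a), it is a strictly increasing front.

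Any two translates of $\varphi_j$ are ordered. Hence any two of the sequences $S^nq^b$ are ordered, and their order can be read off from their values at $0$.

Fix one of the $q^b$ and call it $p$. For $b\in B\cap(p_0,p_1)$ we have $p\le q^b\le Sp$. If $p\le q\le q'\le Sp$ are stationary, (P1) gives
$$0\le q'_n-q_n\le\min\big\{C^{|n|}(q'_0-q_0),\ p_{n+1}-p_n\big\}. \tag{10}$$
By dominated convergence, $q^b-p\to0$ in $\ell^2$ as $b\downarrow p_0$. This proves the last assertion.

**Balance.** Put $Q(q)=\frac12\sum_{e,n}J_e(q_{n+e\cdot k}-q_n)^2$. For $q,q'$ as in (10), summation by parts gives
$$\sum_n\big(f(q_n,a)+f(q'_n,a)\big)(q'_n-q_n)=\langle D(q+q'),q'-q\rangle=Q(q)-Q(q').$$
Sum this over consecutive members of a chain $p\le q^{b_1}\le\dots\le q^{b_M}\le Sp$. The right sides add up to $Q(p)-Q(Sp)=0$. The left sides add up to twice a trapezoidal sum for $\int_{-1}^1f(u,a)\,du$, over a countable partition of $(-1,1)$.

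By (10), the mesh of this partition tends to $0$ as the $b_l$ fill $(p_0,p_1)$. So the integral vanishes, and $a=a_0$. ∎

Now let $a_+(k)>a_0$. By Proposition 6 and (4), there is $0<\delta<a_+(k)-a_0$ such that
$$c(a,k+\eta)\ge\delta|\eta|\qquad\text{for }\eta\perp k,\ |\eta|\le\delta,\ |a-a_+(k)|\le\delta .$$
In this range $c(a,k)\ge0$, and Lemma 2 gives $|c(a,k+\eta)-c(a,k)|\le\Lambda|\eta|$ with a uniform $\Lambda$. These inequalities imply (3). Taking $a=a_+(k)-\delta$ gives the bound on $a_+(k+\eta)$. Theorem A is proved. ∎

## 6. Entire nonlinearities: proof of Theorem B(1)

Let $F$ be the entire extension of $f(\cdot,a_0)|_{[-1,1]}$. It is real on $\mathbb R$ and is not affine.

Suppose that $a_+(k)=a_0$. By (4), Proposition 6 applies with $a_j=a_0$; let $p$ be the front it provides. Define
$$X=\{u\in p+\ell^2(\mathbb Z;\mathbb C):Du=F(u)\}.$$
Let $X'$ be the set of non-isolated points of $X$. It is closed and contains $p$. Let $\mathbb H$ be the open upper half-plane, and put
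$$Y=\{u\in X':u_n\in\mathbb H\text{ for all }n\}.$$
We shall construct a function on $Y$ that violates the maximum principle.

Fix $r,m>0$ with $\operatorname{Re}F'\ge m$ on the discs $|\zeta\mp1|\le r$. Let $\kappa=\max\{e\cdot k:J_e>0\}$.

**Step 1: four properties of $X$.**

**(X1)** *Every entry of $u\in X$ is an entire function of any given $2\kappa$ consecutive entries.* Indeed, the equation at $n$ can be solved for $u_{n+\kappa}$ and for $u_{n-\kappa}$.

**(X2)** *If $u\in X$ and $|u_n\mp1|\le r$ for $\pm n>n_0$, then $|u_n\mp1|\le C\theta^{|n|}$ for those $n$. Here $\theta<1$ is fixed and $C$ depends only on $n_0$.*

For $n>n_0$ write $F(u_n)=A_n(u_n-1)$ with $\operatorname{Re}A_n\ge m$. The equation gives
$$(|J|+m)|u_n-1|\le\sum_eJ_e|u_{n+e\cdot k}-1|,$$
and iteration gives the bound. The left tail is treated in the same way.

**(X3)** *Let $u\in X$ and $v=\operatorname{Im}u$. If $v\ge0$, then $v>0$ or $v\equiv0$. If $n_0$ is as in (X2) and $v_n>0$ for $|n|\le n_0$, then $v>0$. In particular $Y$ is open in $X'$.*

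Indeed, $v$ solves the *real* linear equation $Dv=Vv$, where
$$V_n=\int_0^1\operatorname{Re}F'(\operatorname{Re}u_n+itv_n)\,dt .$$
The sequence $V$ is bounded, and $V_n\ge m$ for $|n|>n_0$. Apply (P2) and (P1).

**(X4)** *Every point of $X'$ is the centre of a nonconstant holomorphic disc in $X'$.*

The map $u\mapsto Du-F(u)$ is holomorphic with values in $\ell^2$. Its derivative is a finite-rank perturbation of an operator $D-A$ with $\operatorname{Re}A_n\ge m$ for all $n$. That operator is invertible by the Lax–Milgram lemma, so the derivative is Fredholm. By Lyapunov–Schmidt reduction, $X$ is locally a finite-dimensional complex analytic set.

Through a non-isolated point of such a set there passes an analytic curve, and a branch of that curve has a holomorphic parametrization by a disc [5]. All points of this disc are non-isolated.

**Step 2: $Y$ is nonempty.** By Lemma 4, the compression of $D-F'(p)$ to $\ell^2_0$ is invertible. The holomorphic implicit function theorem gives a curve $\hat p^{\,s}$, for small $s\in\mathbb C$, with
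$$\hat p^{\,s}_0=p_0-s,\qquad D\hat p^{\,s}-F(\hat p^{\,s})=\hat g(s)\delta_0,\qquad \hat p^{\,s}=p-s\psi^0+O(|s|^2).$$
This curve contains every point of $X$ near $p$. As $p$ is not isolated, zeros of the holomorphic function $\hat g$ accumulate at $0$. So $\hat g\equiv0$, and the curve lies in $X'$. Since $\psi^0>0$, (X3) shows that $\hat p^{\,-i\tau}\in Y$ for small $\tau>0$.

**Step 3: an omitted disc.** Let $T(\zeta)=F(\zeta)+|J|\zeta=\sum_lt_l\zeta^l$, where the $t_l$ are real. For $u\in Y$,
$$T(u_n)=\sum_eJ_eu_{n+e\cdot k}\in\mathbb H .$$
Suppose that $\operatorname{Im}T\ge0$ on $\mathbb H$. Since $|\sin l\vartheta|\le l\sin\vartheta$ on $[0,\pi]$, for $l\ge2$ and all $R>0$ we would have
$$|t_l|R^l=\Big|\frac2\pi\int_0^\pi\operatorname{Im}T(Re^{i\vartheta})\sin l\vartheta\,d\vartheta\Big|\le l\,t_1R .$$
Then $T$ would be affine, which it is not.

So $\operatorname{Im}T<0$ on some open disc $\Omega\subset\mathbb H$, with centre $\zeta_0$. No entry of any $u\in Y$ lies in $\Omega$. The function
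$$G(\zeta)=\log\Big|\frac{\zeta-\bar\zeta_0}{\zeta-\zeta_0}\Big|$$
is bounded and continuous on $\overline{\mathbb H}\setminus\Omega$, and it vanishes on $\mathbb R$. On $\mathbb H\setminus\{\zeta_0\}$ it is positive and harmonic, with nonvanishing gradient.

**Step 4: a function that attains its maximum on $Y$.** On $\mathbb H$ define the harmonic functions
$$h_\pm(\zeta)=\arg\frac{r+(\zeta\mp1)}{r-(\zeta\mp1)}\in(0,\pi).$$
We have $h_\pm(\zeta)<\pi/2$ exactly when $|\zeta\mp1|<r$, and $h_\pm(\zeta)=O(|\zeta\mp1|)$ near $\pm1$. For $u\in Y$ put
$$H(u)=\sum_{n\ge1}n\,\big(h_+(u_n)+h_-(u_{-n})\big),\qquad \Phi(u)=\sum_{n=1}^{2\kappa}G(u_n)^2-\varepsilon H(u).$$
The series converges by (X2). Choose $\varepsilon>0$ so small that $\sup_Y\Phi>0$. The supremum is finite by Step 3.

Along a maximizing sequence, $H$ is bounded. Because of the weights $n$, the hypothesis of (X2) then holds with one $n_0$ for the whole sequence. So the tails decay uniformly, and by (X1) the remaining entries are bounded.

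A subsequence therefore converges in $p+\ell^2$ to some $u^*\in X'$ with $\operatorname{Im}u^*\ge0$. We have
$$\sum_{n=1}^{2\kappa}G(u^*_n)^2\ge\sup_Y\Phi>0,$$
so $u^*$ is not real. By (X3), $u^*\in Y$. By Fatou's lemma applied to $H$, the point $u^*$ maximizes $\Phi$.

**Step 5: contradiction.** By (X4) and (X3), there is a nonconstant holomorphic disc $z\mapsto u(z)$ in $Y$ with $u(0)=u^*$. The function $H(u(z))$ is a convergent series of positive harmonic functions, so it is harmonic by Harnack's theorem. The Laplacian in $z$ of $\Phi(u(z))$ is therefore
$$2\sum_{n=1}^{2\kappa}|\nabla G(u_n(z))|^2\,|u_n'(z)|^2\ge0 .$$
Thus $\Phi(u(z))$ is subharmonic with an interior maximum, so it is constant. Its Laplacian vanishes, so $u_1(z),\dots,u_{2\kappa}(z)$ are constant. By (X1) the disc is constant, a contradiction.

Hence $a_+(k)>a_0$. By symmetry, $a_-(k)<a_0$. ∎

## 7. Generic nonlinearities: proof of Theorem B(2)

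There are countably many $k$. By symmetry it suffices to show that, for each $k$, the set of $\alpha\in C^2_+$ for which $f=\alpha f_0$ has $a_+(k)>a_0$ is open and dense.

**Openness.** Take $a_0<a<a'<a_+(k)$, and let $\varphi$ be the stationary profile for $(a',k)$. By (5), $\varphi(x\cdot k)-\varepsilon$ is a barrier for $(a,k)$ when $\varepsilon$ is small. Under a $C^2$-small change of $\alpha$, our extension of $f$ changes little on compact sets. So this function remains a barrier, and $\int_{-1}^1f(u,a)\,du$ remains positive. By Lemma 1, $a_0<a<a_+(k)$ still holds.

**Density.** Given $\alpha$, (4) and Lemma 3(a) provide a strictly increasing stationary front $p$ at $a_0$. Shift it so that $p_0<a_0$. Choose a smooth function $\omega$, supported near $p_0$, with
$$\omega(p_0)=-1,\qquad\omega(p_n)=0\ \ (n\ne0),\qquad\int_{-1}^1\omega(u)f(u,a_0)\,du=0 .$$
For small $\varepsilon>0$, the family $f_\varepsilon=(1+\varepsilon\omega)f$ is normal and has the same $a_0$. Moreover
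$$Dp-f_\varepsilon(p,a_0)=\varepsilon f(p_0,a_0)\,\delta_0,\qquad f(p_0,a_0)>0 .$$
By Lemma 3(c), $a_+(k)>a_0$ for $f_\varepsilon$. ∎

The Corollary follows from Theorems A and B.
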